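# Exact Exponents and Universality of the Magnetic Reversal Time at the Topological Non-connectivity Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** An isolated anisotropic Heisenberg system cannot reverse its magnetization below an energy called the Topological Non-connectivity Threshold (TNT). Celardo, Barré, Borgonovi and Ruffo estimated that, with all-to-all coupling, the reversal time diverges at the TNT with exponent $N$, or $3N/4$ when field and coupling are equal. They conjectured that a power law is universal. We prove this conjecture for the microcanonical mean reversal time, up to a possible logarithmic factor. For any pair couplings and fields that produce a TNT and do not conserve the magnetization, and any $N\ge3$, the exponent is a positive rational number. It equals $N-1$ for almost all fields. For the all-to-all model we obtain the exponent and the amplitude at every $N\geq 3$ and every field below saturation. The exponent is $N-1$, except that it is $3(N-1)/4$ when field and coupling are equal, and $(7N-9)/8$ for odd $N$ at zero field, with a logarithmic correction for $N=3$. For the distance dependent models studied in the literature we show that the exponent grows linearly with $N$, whatever the range of the interaction.

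## I. Introduction

A magnet made of a few spins has no phase transition, but it can keep the direction of its magnetization for a very long time. In an isolated system the reason can be purely geometrical. If every configuration of zero magnetization has an energy larger than the available one, no trajectory can pass from positive to negative magnetization.

This mechanism was identified in Ref. [1]. The lowest energy compatible with zero magnetization, $E_{dis}$, is known as the Topological Non-connectivity Threshold (TNT). Its dependence on the range of the interaction was analyzed in Ref. [3], and similar gaps occur in other long-range systems [4].

The time scale just above the TNT was studied by Celardo, Barré, Borgonovi and Ruffo [2]. They assumed that the reversal time is proportional to $P_{max}/P_0$, the ratio between the largest value of the magnetization distribution and its value at zero. A large-$N$ evaluation of this ratio for the all-to-all model gave $\tau\propto(E-E_{dis})^{-\alpha N}$, with $\alpha=1$ in general and $\alpha=3/4$ when field and coupling are equal. Their simulations gave $\alpha\simeq0.82$ and $0.55$, and they conjectured that a power-law divergence accompanies any TNT. Later numerical work [5] found an exponent $N$ for long-range couplings and a sublinear growth with $N$ for shorter ranges. To our knowledge, neither the conjecture nor any of these exponents has been proved.

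In this paper we answer three questions. *i)* What is the exact law at finite $N$ for the all-to-all model? *ii)* Does a power law hold for all Heisenberg Hamiltonians with a TNT? *iii)* Must the exponent grow in proportion to $N$?

We start from the flux formula of Rice and of transition state theory [6,7]. The power $N-1$ for the flux over a nondegenerate saddle with $N$ degrees of freedom is also known [8]. That result does not settle our questions, because the lowest configurations of zero magnetization need not be saddles of the Hamiltonian, and need not be nondegenerate or isolated. Degeneracies are known to produce anomalous powers and logarithms in the prefactor of thermal activation [9]. Here they determine the leading divergence, and the main work is to control them.

## II. The Model

We consider $N\ge3$ unit vectors $\mathbf S_i=(x_i,y_i,z_i)$ with the Hamiltonian of Ref. [2],

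$$H=B\sum_i z_i+J\sum_{i<j}(x_ix_j-y_iy_j),\qquad J>0,\quad B\ge0. \tag{1}$$

We take $J$ as the unit of energy and write $b=B/J$. The easy-axis magnetization is $M=\sum_iy_i=Nm_y$, and we also set $X=\sum_ix_i$.

The equations of motion are $\dot{\mathbf S}_i=\mathbf h_i\times\mathbf S_i$, with $\mathbf h_i=\partial H/\partial\mathbf S_i$. In the variables

$$x_i=r_i\sin\phi_i,\qquad z_i=-r_i\cos\phi_i,\qquad r_i=\sqrt{1-y_i^2},$$

they read $\dot y_i=\partial H/\partial\phi_i$ and $\dot\phi_i=-\partial H/\partial y_i$. They preserve the measure $dS=\prod_idy_i\,d\phi_i$.

Let $R_\theta$ be the global rotation $\phi_i\to\phi_i+\theta$. The rate of change of the magnetization is

$$V\equiv\dot M=\frac{d}{d\theta}H(R_\theta S)\Big|_{\theta=0}. \tag{2}$$

The surface $\Sigma=\{M=0\}$ and its measure $d\sigma=\delta(M)\,dS$ are invariant under $R_\theta$. The surface is smooth except at the configurations with every $y_i=\pm1$, which are also the only fixed points of the rotation.

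## III. The Threshold

The TNT is $E_{dis}=\min_\Sigma H$. We call the points of $\Sigma$ where it is attained *threshold configurations*. Using $|\mathbf S_i|=1$, we write

$$H=-\frac N2(1+b^2)-\frac{M^2}2+U,\qquad U=\frac{X^2}2+\sum_i\Big[\frac{(z_i+b)^2}2+y_i^2\Big]. \tag{3}$$

There are four cases.

**(a) $b\ge1$.** The only minimum of $U$ has all $z_i=-1$, and $E_{dis}=-Nb$.

**(b) $0\le b<1$, $N$ even.** The function $U$ vanishes at the $\binom N{N/2}$ points with $y_i=0$, $z_i=-b$, and half of the $x_i=\pm\sqrt{1-b^2}$ positive. Hence $E_{dis}=-N(1+b^2)/2$. The energies in (a) and (b) are those of Ref. [2].

**(c) $0<b<1$, $N$ odd.** Now $U$ cannot vanish. We prove in Appendix A that every threshold configuration is a nondegenerate minimum of $H$ on $\Sigma$.

**(d) $b=0$, $N=2k+1$.** On $\Sigma$,

$$H=\sum_{i<j}x_ix_j+\frac12\sum_iy_i^2 .$$

The first sum is the expectation of $(\mathcal X^2-N)/2$, where $\mathcal X$ is a sum of independent random signs with means $x_i$. Since $|\mathcal X|\ge1$, we get $E_{dis}=-k$. Equality requires $y=0$ and $\mathcal X=\pm1$ almost surely. Thus $k$ spins point along $+x$, $k$ point along $-x$, and the last one is anywhere in the $xz$ plane. The threshold configurations form a network of circles, which meet at the $2\binom Nk$ *vertices* where all $x_i=\pm1$.

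We assume from now on that $b<N-1$. The uniform state with $x_i=0$ and $z_i=-b/(N-1)$ has energy $-\frac N2[N-1+b^2/(N-1)]$. This is below $-Nb$, and for $b\le1$ it is below $-N(1+b^2)/2$. Therefore $E_{min}<E_{dis}$ in all four cases.

## IV. Time Scale for Magnetic Reversal

We write $\Delta=E-E_{dis}$. The symbol $\sim$ means that the ratio of the two sides tends to one, at fixed $N$ and couplings. The letters $c$ and $C$ denote positive constants.

### A. Mean reversal time

This subsection uses only that $H$ is a polynomial of degree at most two in the spin components. As in Ref. [2], a reversal is a crossing of $M=0$. We define the mean reversal time $\tau(E)$ by requiring that the microcanonical average of the number of reversals in a time $t$ be $t/\tau$. For all but finitely many energies,

$$\tau=\frac{\Omega(E)}{2\Phi(E)},\qquad \Omega=\int\delta(H-E)\,dS,\qquad \Phi=\frac12\int\delta(H-E)\,|V|\,d\sigma . \tag{4}$$

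This is Rice's formula [6], and we recall its proof. Let a flow $\varphi_s$ preserve a smooth measure $\mu$, and let $0$ be a regular value of a function $g$. Apply the area formula to the map $(s,S)\mapsto\varphi_{-s}S$ on $[0,t]\times\{g=0\}$. By invariance, its Jacobian does not depend on $s$. The number of zeros of $g$ in $[0,t]$ therefore has integral $t\int\delta(g)|\dot g|\,d\mu$. By Sard's theorem, almost every trajectory has only simple zeros.

Equation (4) is the case $g=M$ on the energy surface. We must exclude the critical values of $H$ and of $H|_\Sigma$, and the energies of the singular points of $\Sigma$. These are finite in number because the problem is algebraic.

Equation (4) requires no assumption of chaos, and it has the following consequences.

1. The probability of a reversal before time $t$ is at most $t/\tau$.
2. By Birkhoff's theorem, almost every trajectory has a reversal frequency, and its average is $1/\tau$. If the motion is ergodic, $\tau$ is the mean interval between reversals along almost every trajectory.
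3. In general, the interval between reversals, averaged with the crossing flux, is $q\tau$, where $q$ is the microcanonical probability of ever reversing. This is the gap time identity [7].

Because of Eq. (2), the same counting argument applies to the flow $R_\theta$ on $\Sigma$, with $g=H-E$. It gives

$$\Phi(E)=\frac1{4\pi}\int n_E(S)\,d\sigma, \tag{5}$$

where $n_E(S)$ is the number of solutions $\theta\in[0,2\pi)$ of $H(R_\theta S)=E$. The left side of this last equation is a trigonometric polynomial of degree at most two, so $n_E\le4$ almost everywhere.

On $\Sigma$, the function $H(R_\theta S)-E_{dis}$ is nonnegative and has a bounded second derivative in $\theta$. Hence

$$V^2\le C\,(H-E_{dis})\quad\text{on }\Sigma. \tag{6}$$

Equation (4) can be written $1/\tau=P_0\langle|\dot m_y|\rangle_{m_y=0}$, so Eq. (6) implies $\tau P_0\ge c\,\Delta^{-1/2}$. The estimate $\tau\propto P_{max}/P_0$ omits this vanishing crossing velocity.

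We now use a theorem of Comte, Lion and Rolin [10]. *The volume of a bounded, globally subanalytic set depending on parameters is a polynomial in globally subanalytic functions of the parameters and in their logarithms.* With one parameter $\Delta\to0^+$, such functions are convergent series in a fractional power of $\Delta$, with finitely many negative powers. The volume is then a finite sum

$$\sum_j a_j(\Delta)(\ln\Delta)^j, \tag{7}$$

where the $a_j$ are series of the same kind.

The sets $\{n_E=j\}$ are semialgebraic in the spin components and in $E$. They are therefore globally subanalytic in the variables $(y,\phi)$, in which $\sigma$ is Lebesgue measure. By Eq. (5), either $\Phi$ vanishes for all small $\Delta$, or

$$\Phi\sim A\,\Delta^\nu|\ln\Delta|^\ell, \tag{8}$$

with $A>0$, rational $\nu\ge0$ and integer $\ell\ge0$. These constants can be read from the Laplace transform of $\Phi$: as $\beta\to\infty$,

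$$L(\beta)\equiv\frac12\int|V|\,e^{-\beta(H-E_{dis})}d\sigma\sim A\,\Gamma(\nu+1)\,\beta^{-\nu-1}(\ln\beta)^\ell . \tag{9}$$

### B. Divergence at the threshold

For Hamiltonian (1), the density of states has a finite positive limit $\Omega_0$ as $\Delta\to0^+$. It is given by the integral (C1) of Appendix C. Evaluating $L(\beta)$ in Appendix B, we obtain

$$\tau\sim\frac{\Omega_0}{2A}\,\Delta^{-\nu}\,|\ln\Delta|^{-\ell}, \tag{10}$$

with the following values.

| Parameters | $\nu$ | $\ell$ | $A$ |
|---|---|---|---|
| $1<b<N-1$ | $N-1$ | 0 | $\dfrac1{(N-1)!}\Big(\dfrac{2\pi}{\sqrt{b^2-1}}\Big)^{N-1}$ |
| $b=1$ | $3(N-1)/4$ | 0 | Eq. (B2) |
| $0\le b<1$, $N$ even | $N-1$ | 0 | $\dfrac{\binom N{N/2}}{(N-1)!}\Big(\dfrac{2\pi}{\sqrt{2(1-b^2)}}\Big)^{N-1}$ |
| $0<b<1$, $N$ odd | $N-1$ | 0 | Eq. (B1) |
| $b=0$, $N\ge5$ odd | $(7N-9)/8$ | 0 | Eq. (B4) |
| $b=0$, $N=3$ | $3/2$ | 1 | $32\pi/\sqrt7$ |

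The exponents $N$ and $3N/4$ of Ref. [2] are thus never exact. In the first four rows they are correct to leading order in $N$. For odd $N$ at zero field they are not, since $\nu/N\to7/8$. The last row shows that the divergence need not be a pure power.

The corrections have the sign seen in the simulations of Ref. [2]. For $N=6$ the table gives $\nu/N=5/6$ at $B=0$ and $5/8$ at $B=J$, against the fitted values $0.82$ and $0.55$. This comparison is only indicative, because the fits refer to relaxation times over finite energy windows, and the first combines several sizes.

### C. Complete reversals

A sign change could be a small excursion that is immediately undone. We show that this does not affect Eq. (10) in cases (a) and (b). *There is an $a>0$, independent of $\Delta$, such that the fraction of crossings belonging to a monotone passage between $M=-a$ and $M=a$ tends to one.* Counting only these passages therefore gives the same exponent and the same amplitude.

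Near a threshold configuration, let $\psi_i$ be the displacement of $\phi_i$ and let $\xi=(\psi,y)$. Write $\psi=\bar\psi\mathbf 1+u$ and $y=(M/N)\mathbf 1+v$, with $u$ and $v$ orthogonal to $\mathbf 1=(1,\dots,1)$. By Eq. (3), the quadratic part of $H-E_{dis}$ is

$$\tfrac12K\bar\psi^2-\tfrac12\kappa M^2+\tfrac12c_1|u|^2+\tfrac12c_2|v|^2, \tag{11}$$

where $\kappa=1-c_2/N>0$ and

$$\begin{aligned}
&\text{(a)}\quad c_1=b-1,&& c_2=b+1,&& K=N^2+Nc_1,\\
&\text{(b)}\quad c_1=1-b^2,&& c_2=2,&& K=N^2b^2+Nc_1 .
\end{aligned}$$

The equations of motion give $\ddot M=K\kappa M+O(|\xi|^2)$. At $b=1$ the remainder is $O(|\xi|^3)$, because $H$ is even in $\xi$.

On the energy surface, $U-\min U=\Delta+M^2/2$. While $|M|$ is small, the trajectory therefore stays near the same threshold configuration. Moreover $|\xi|^2\le C(\Delta+M^2)$ for $b\ne1$, and $|\xi|^4\le C(\Delta+M^2)$ for $b=1$. In both cases the remainder is $O((\Delta+M^2)^{3/4})$. For a sufficiently small $a$,

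$$\ddot M\ge\tfrac12K\kappa M-C\Delta^{3/4}\qquad(0\le M\le a).$$

Consider a crossing with velocity $V_0>0$. Integrating this inequality in $M$ gives $\dot M^2\ge V_0^2-C\Delta^{3/2}$. If $V_0^2>C\Delta^{3/2}$, the magnetization increases until it reaches $a$. The same argument applies backward in time, and to crossings with $V_0<0$.

It remains to bound the flux of the slower crossings. Near the threshold configurations $\partial_\theta^2H\ge K/2$. Each short arc of a rotation orbit whose minimum energy is below $E$ therefore contributes exactly two solutions to Eq. (5). For a slow crossing, this minimum lies within $C\Delta^{3/2}$ of $E$. The flux of these crossings is at most $\Phi(E)-\Phi(E-C\Delta^{3/2})$, which is $o(\Phi(E))$ by Eq. (8).

## V. Other Models

*i) Arbitrary pair couplings.* Consider

$$H=\sum_i\mathbf B_i\cdot\mathbf S_i+\sum_{i<j}\mathbf S_i\cdot\mathsf J_{ij}\mathbf S_j, \tag{12}$$

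with arbitrary fields $\mathbf B_i$ and real $3\times3$ matrices $\mathsf J_{ij}$. This class includes every lattice and every range, as well as dipolar and random couplings.

*Suppose that $N\ge3$, that $E_{min}<E_{dis}$, and that $M$ is not a constant of the motion. Then*

$$\tau\sim C\,\Delta^{-\nu}|\ln\Delta|^{n}, \tag{13}$$

*with $\nu>0$ rational and $n\le1$ an integer. Moreover:*

1. *For any couplings, $\nu=N-1$ and $n=0$ for Lebesgue-almost all fields satisfying these hypotheses.*
2. *If no $\mathsf J_{ij}$ couples a $y$ component to an $x$ or $z$ component, then $\nu\le N-1$ for all such fields.*

We show in Appendix C that $\Phi$ does not vanish near the threshold, and that $\Omega$ either has a positive limit or diverges like $|\ln\Delta|$. Statements 1 and 2 are also proved there. Equation (13) then follows from Eqs. (4) and (8), once we show that $\nu>0$.

Since $|V|\le\sum_i|\partial H/\partial\phi_i|$, we can treat one spin at a time, omitting those for which $H$ does not depend on $\phi_i$. Parametrize $\Sigma$ by $\phi_i$ and the other $N-1$ spins. Then $y_i=-Y$, where $Y=\sum_{j\ne i}y_j$ and $|Y|\le1$.

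As a function of $\phi_i$, the energy is a sinusoid with mean $\bar H$ and amplitude $\rho\sqrt{1-Y^2}$, where $\rho^2=(h_i^x)^2+(h_i^z)^2$. Both $\bar H$ and $\rho^2$ are polynomials in the other spins, and $\rho\not\equiv0$. Integration over $\phi_i$ gives

$$\beta L(\beta)\le\sum_i\int_{|Y|\le1}e^{-\beta(\bar H-\rho\sqrt{1-Y^2}-E_{dis})}\prod_{j\ne i}d\mathbf S_j .$$

The expression in parentheses is nonnegative. If it vanished on a set of positive measure, analyticity would imply

$$(\bar H-E_{dis})^2=(1-Y^2)\rho^2$$

for *all* configurations of the other spins. For $N\ge3$ these include an open set with $|Y|>1$, on which the identity forces $\rho=0$. Then $\rho\equiv0$, a contradiction. By dominated convergence $\beta L\to0$, and Eq. (9) gives $\nu>0$.

Two examples show the limits of this result. Both use that the total spin $(X,M,Z)$ has a continuous positive density near the origin.

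- The Hamiltonian $\frac12[X^2+(M-\frac12)^2+(Z-\frac12)^2]$ is of the form (12), up to a constant. Here $V=-X/2$ and $L$ is of order $\beta^{-3/2}$, so $\nu=1/2$ for every $N$. Growth of $\nu$ with $N$ is generic, but not universal.
- The mean-field Hamiltonian $\frac12(X^2-M^2)$ contains single-spin quadratic terms. Here $V=-XZ$ and $L$ is of order $\beta^{-1}$, so $\nu=0$. Such terms cannot be allowed in Eq. (12).

*ii) Distance dependent coupling.* The zero-field chains and clusters of Refs. [2,3,5] have the form

$$H=\sum_{i<j}J_{ij}(\eta\,x_ix_j-y_iy_j). \tag{14}$$

*Let $\eta\ne0$ and $E_{min}<E_{dis}$, and let $m$ be the largest number of disjoint pairs with $J_{ij}\ne0$. Then*

$$\frac{m-1}2\le\nu\le N-1. \tag{15}$$

For power-law couplings in any dimension, and for nearest neighbor chains and rectangular clusters, $m=\lfloor N/2\rfloor$. The exponent is therefore of order $N$ for every range. The sublinear growth fitted in Ref. [5] cannot hold for the limiting exponent of $\tau$ at large $N$.

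The upper bound is statement 2. For the lower bound, let $d_i=r_i-|x_i|\ge\frac12r_i\cos^2\phi_i$. At fixed $y$ we may replace $x_i$ by $x_i\pm d_i$ and remain on $\Sigma$, adjusting $z_i$, which does not enter $H$.

Average $H$ over the two displacements $\pm(d_i,sd_j)$ of the pair $(x_i,x_j)$, with $s=-\operatorname{sgn}(\eta J_{ij})$. The average is $H-|\eta J_{ij}|d_id_j$, and it is at least $E_{dis}$. Hence $H\le E_{dis}+\Delta$ implies

$$|\cos\phi_i\cos\phi_j|\le C\sqrt{\Delta/(r_ir_j)}$$

for each of the $m$ pairs.

For any $0<\gamma<1$, the function $|\cos\phi|^{-\gamma}$ is integrable. Markov's inequality, applied to each pair, then gives

$$\sigma\{H\le E_{dis}+\Delta\}\le C\Delta^{m\gamma/2}\int\delta(M)\prod_ir_i^{-\gamma/2}dy_i .$$

The last integral is a convolution of square integrable functions of compact support, so it is finite. With Eq. (6) we obtain $L\le C\beta^{-(1+m\gamma)/2}$. Letting $\gamma\to1$ proves Eq. (15).

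*iii) Metastable states.* Adding an easy-axis field $B_yM$ to Hamiltonian (1) changes neither $V$ nor the restriction of $H$ to $\Sigma$. The flux $\Phi(E)$ is exactly the same as before. Equation (10) and the table remain valid, and only $\Omega_0$ changes. For the case $N=6$, $B=0$ of Ref. [2] this gives $\nu=5$, where the fit to the decay times was $5.27$.

## VI. Conclusions

The mean reversal time diverges as a positive power at the TNT, up to logarithms, for every Heisenberg Hamiltonian with pair couplings and $N\ge3$ that does not conserve the magnetization. The generic exponent is $N-1$. For the all-to-all model we have found all the exceptions, including a dependence on the parity of $N$ at zero field. For the distance dependent models the exponent is of order $N$ at any range.

Our results concern the ensemble reversal frequency, and they bound the probability of reversal at all times. We have not proved ergodicity, Poisson statistics, or the proportionality between reversal and relaxation times observed in Ref. [2]. These depend on chaotic properties of the motion. All limits are taken at fixed $N$, and the energy window in which they apply may shrink as $N$ grows.

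## Appendix A: Minimum energy for an odd number of spins

Let $0<b<1$. On $\Sigma$ we have $H=\sum_{i<j}x_ix_j+b\sum_iz_i+\frac12\sum_iy_i^2$. At given $x$, the minimum is at $y=0$ and $z_i=-\sqrt{1-x_i^2}$, where $H$ equals

$$G(x)=\frac{X^2}2-\sum_i\Big[\frac{x_i^2}2+b\sqrt{1-x_i^2}\Big].$$

The minima of $G$ are interior, since the square root has infinite slope at $\pm1$. The Hessian of $H$ in $y$ is positive there, and there are no mixed terms. It suffices to show that every local minimum of $G$ has a positive definite Hessian.

Put $t(x)=x/\sqrt{1-x^2}$ and $g(x)=x-b\,t(x)$. Critical points satisfy $g(x_i)=X$. The Hessian is $D+\mathbf 1\mathbf 1^T$, with $D=\operatorname{diag}(-g'(x_i))$. The function $g$ is odd. On $(0,1)$ it is strictly concave, with a maximum $\mu_c>0$ at a point $x_c$.

By symmetry, take $\mu=X\ge0$. If $\mu>\mu_c$, the equation $g=\mu$ has only a negative root, which is incompatible with $X=\mu$. If $\mu\le\mu_c$, it has the roots

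$$a_-<-x_c,\qquad 0\le a_0\le x_c\le a_+\le|a_-| .$$

Let $a_*\in[0,a_0]$ solve $x+b\,t(x)=\mu$. These four numbers are the roots of the quartic $(x-\mu)^2(1-x^2)=b^2x^2$, so their sum is $2\mu$. With $t_0=t(a_0)$ and $t_*=t(a_*)$, this gives

$$a_0-\mu=bt_0,\qquad a_++a_-=b(t_*-t_0). \tag{A1}$$

If all $|x_i|>x_c$, then $D>0$ and we are done. Two cases remain.

**1. $\mu=\mu_c$.** Suppose that $p$ coordinates equal $x_c$ and $q$ equal $a_-$. Since $X>0$, we have $p>q$. The case $(p,q)=(2,1)$ is impossible, because Eq. (A1) gives $X-\mu=bt_*>0$. Hence $p\ge3$. The displacement $s(2,-1,-1)$ of three of these coordinates changes $G$ by $-g''(x_c)s^3+O(s^4)$. The point is not a minimum.

**2. $\mu<\mu_c$ and some coordinate equals $a_0$.** At a minimum there is only one such coordinate, since two would give a negative direction $(1,-1)$. Suppose that $p$ of the others equal $a_+$ and $q$ equal $a_-$. Letting $\mu$ vary defines a curve $x(\mu)$, whose critical points are the zeros of

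$$\chi(\mu)=pa_++qa_-+a_0-\mu .$$

If $p<q$, then $\chi<0$. We may therefore take $p\ge q$. By Eq. (A1),

$$\frac\chi{t_0}=qb\Big(\frac{t_*}{t_0}-1\Big)+(p-q)\frac{a_+}{t_0}+b. \tag{A2}$$

Differentiating the equations for $a_0$ and $a_*$, we find for $0<\mu<\mu_c$

$$\frac{d\ln t_0}{d\mu}=\frac1{\mu-a_0^3}>\frac1{\mu-a_*^3}=\frac{d\ln t_*}{d\mu}>0 .$$

Also $a_+$ is positive and decreasing. The right side of Eq. (A2) thus has a strictly negative derivative, and $\chi'<0$ at every zero with $\mu>0$.

Since $dx_i/d\mu=-1/D_{ii}$, and $D$ has exactly one negative entry,

$$\det(D+\mathbf 1\mathbf 1^T)=\chi'\,|\det D| .$$

A minimum must therefore have $\mu=0$ and $\chi'(0)\ge0$. If $\chi'(0)>0$, it is nondegenerate. If $\chi'(0)=0$, then $\chi/t_0\to0$ as $\mu\to0$, and Eq. (A2) gives $\chi<0$ for small $\mu>0$. Along the curve $dG/d\mu=\chi(1+\chi')<0$, so the point is not a minimum. This completes the proof.

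## Appendix B: Critical exponents

The part of $L(\beta)$ outside a neighborhood of the threshold configurations is exponentially small.

**1. Nondegenerate minima.** Let $p$ be a nondegenerate minimum of $H$ at a smooth point of $\Sigma$. Choose coordinates $\xi$ in which $\sigma$ has unit density at $p$. Let $Q_p$ be the Hessian and $e\ne0$ the vector $\partial_\theta$ at $p$, and put $K_p=e\cdot Q_pe$.

To leading order $V=e\cdot Q_p\xi$, which has variance $K_p/\beta$ under the Gaussian weight. Laplace's method in $2N-1$ dimensions gives the contribution $(2\pi)^{N-1}\beta^{-N}\sqrt{K_p/\det Q_p}$. If all threshold configurations are of this kind, then $\nu=N-1$, $\ell=0$ and

$$A=\frac{(2\pi)^{N-1}}{(N-1)!}\sum_p\sqrt{\frac{K_p}{\det Q_p}}. \tag{B1}$$

This covers case (c). In the variables of Eq. (11) we have $d\sigma=d\bar\psi\,du\,dv$ and $\det Q_p=K(c_1c_2)^{N-1}$. This gives the first and third rows of the table.

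**2. The case $b=1$.** Here $X=N\bar\psi+O(|\xi|^3)$ and $1+z_i=\frac12(\psi_i^2+y_i^2)+O(|\xi|^4)$. Equation (3) gives $H-E_{dis}\ge c(\bar\psi^2+|v|^2+|u|^4)$ near the minimum on $\Sigma$.

Rescale $\bar\psi$ and $v$ by $\beta^{-1/2}$, and $u$ by $\beta^{-1/4}$. In the new variables,

$$\beta(H-E_{dis})\to\tfrac12N^2\bar\psi^2+|v|^2+\tfrac18\sum_iu_i^4,\qquad\sqrt\beta\,V\to N^2\bar\psi .$$

The lower bound above and Eq. (6) justify dominated convergence. We obtain $\nu=3(N-1)/4$, $\ell=0$ and

$$A=\frac{\pi^{(N-1)/2}}{\Gamma(\nu+1)}\int_{\sum_iu_i=0}e^{-\sum_iu_i^4/8}\,du, \tag{B2}$$

with Euclidean measure on the hyperplane.

**3. The case $b=0$, $N=2k+1$.** Consider a vertex $x_i=s_i=\pm1$. By symmetry we may take $\sum_is_i=1$. Let $I_+$ and $I_-$ be the sets of the $k+1$ positive and the $k$ negative spins. Write $x_i=s_i(1-t_i)$, with $t_i=1-r_i\cos\psi_i$. On $\Sigma$ we have exactly

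$$H-E_{dis}=\frac12\sum_iy_i^2+2\sum_{I_-}t_i+\sum_{i<j}s_is_jt_it_j .$$

In the box $|\psi_i|,|y_i|<\varepsilon$ we have $t_i=\frac12(\psi_i^2+y_i^2)(1+O(\varepsilon^2))$. Therefore

$$H-E_{dis}=h\,(1+O(\varepsilon^2)),\qquad V=2\sum_{I_-}\psi_i+O(\varepsilon\sqrt h),$$

where

$$h=\sum_{I_-}\Big(\psi_i^2+\frac32y_i^2\Big)+\frac12\sum_{I_+}y_i^2+\frac14\sum_{i<j\in I_+}\psi_i^2\psi_j^2 .$$

For the error in $V$, note that the neglected terms are of order $\psi_it_j$ with $i\ne j$, or $\psi_it_i$ with $i\in I_-$. Each is $O(\varepsilon\sqrt h)$, because $y_j$, the $\psi_j$ in $I_-$, and the products $\psi_i\psi_j$ in $I_+$ are all $O(\sqrt h)$.

Up to a relative error $O(\varepsilon)$, the contribution of the box to $L$ is the product of three factors:

$$\sqrt k\,\pi^{\frac{k-1}2}\beta^{-\frac{k+1}2},\qquad
\sqrt{\frac3{4k+3}}\Big(\frac{2\pi}{\sqrt3\,\beta}\Big)^k,\qquad
\int_{|\psi_i|<\varepsilon}e^{-\frac\beta4\sum_{i<j}\psi_i^2\psi_j^2}\,d^{k+1}\psi. \tag{B3}$$

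They come from the angles in $I_-$, from the constrained variables $y$, and from the angles in $I_+$, respectively.

For $k\ge2$ the last factor is asymptotic to $T_k\beta^{-(k+1)/4}$, where

$$T_k=\int_{\mathbb R^{k+1}}e^{-\frac14\sum_{i<j}\psi_i^2\psi_j^2}\,d\psi .$$

To see that $T_k$ is finite, perform the radial integration. This leaves the power $-(k+1)/4$ of the quartic form on the sphere $S^k$. The form vanishes only on the coordinate axes, and it does so quadratically. The integral converges when $(k+1)/2<k$, that is, for $k\ge2$. For $k=1$, integrating first over $\psi_2$ shows that the last factor is asymptotic to $2\sqrt{\pi/\beta}\,\ln\beta$.

Outside the boxes, the threshold configurations lie on arcs where one spin $l$ has $|x_l|$ bounded away from one. Near such an arc,

$$H-E_{dis}=\frac12\sum_iy_i^2+\sum_{i\ne l}(1-s_ix_l)\,t_i+O(t^2).$$

This is nondegenerate in the $2N-2$ transverse directions. By Eq. (6), the arcs contribute $O(\beta^{-2k-1/2})$ at fixed $\varepsilon$. The vertices contribute an amount of order $\beta^{-(7k+3)/4}$, times $\ln\beta$ if $k=1$, and they dominate for every $k\ge1$.

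Letting $\beta\to\infty$ and then $\varepsilon\to0$, we find $\nu=(7k-1)/4=(7N-9)/8$. For $k\ge2$ we have $\ell=0$ and

$$A=\frac{2\binom Nk}{\Gamma(\nu+1)}\sqrt{\frac{3k}{4k+3}}\;\pi^{\frac{k-1}2}\Big(\frac{2\pi}{\sqrt3}\Big)^kT_k. \tag{B4}$$

For $k=1$ we have $\ell=1$, and $T_k$ is replaced by $2\sqrt\pi$. This gives $A=32\pi/\sqrt7$.

## Appendix C: General couplings

We assume the hypotheses stated after Eq. (12).

**1. The flux does not vanish.** The Fourier coefficients of $V$ in the angles are of two kinds: a constant times $r_ir_j$, or $r_i$ times an affine function of the $y_j$ with $j\ne i$. These $y_j$ are independent variables on $\Sigma$. Since $V\not\equiv0$, it does not vanish identically on $\Sigma$. By analyticity it is nonzero almost everywhere there. Thus $\int_{E_{dis}}^{E}\Phi\,dE'>0$ for every $E>E_{dis}$, and Eq. (8) holds.

**2. Density of states.** The volume $W(\Delta)$ of the shell $E_{dis}<H\le E_{dis}+\Delta$ has the form (7), which can be differentiated term by term.

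Since $H$ is not constant on $\Sigma$, we have $E_{min}<E_{dis}<E_{max}$. Take a tube of parallel paths leading from energies below $E_{dis}$ to energies above it. Each path has a length at least $\Delta/\max|\nabla H|$ inside the shell, so $W\ge c\Delta$.

Next choose a spin, say the first, with $\mathbf h_1\not\equiv0$. Given the other spins, $\mathbf h_1\cdot\mathbf S_1$ is uniformly distributed on $[-|\mathbf h_1|,|\mathbf h_1|]$. Hence

$$\Omega(E)=2\pi\int\frac{\Theta\big(|\mathbf h_1|-|E-H'|\big)}{|\mathbf h_1|}\prod_{j\ge2}d\mathbf S_j,\qquad H'=H-\mathbf h_1\cdot\mathbf S_1, \tag{C1}$$

where $\Theta$ is the step function. In particular $W\le C\int\min(1,\Delta/|\mathbf h_1|)\prod_{j\ge2}d\mathbf S_j$.

Some component of $\mathbf h_1$ is either a nonzero constant or a constant plus a sum of independent uniform variables. The set $\{|\mathbf h_1|<s\}$ therefore has measure $O(s)$, and $W\le C\Delta|\ln\Delta|$. The leading term of $W$ must be a multiple of $\Delta$ or of $\Delta|\ln\Delta|$. Accordingly, $\Omega$ has a positive limit or diverges like $|\ln\Delta|$. The first alternative holds whenever $1/|\mathbf h_1|$ is integrable.

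This is the case for Hamiltonian (1), with or without an easy-axis field. The projection of one spin on the $xy$ plane has a density in $L^{3/2}$. By Young's inequality, the sum of $N-1\ge2$ projections has a density in $L^3$. Finally, the inverse distance is locally in $L^{3/2}$ in the plane.

**3. Generic fields.** By Fubini's theorem, $1/|\mathbf h_1|$ is integrable for almost all $\mathbf B_1$. The fields add an arbitrary linear function to $H$ on $\Sigma\subset\mathbb R^{3N}$. By Sard's theorem, $H$ is then a Morse function on the smooth part of $\Sigma$ for almost all fields.

Near a singular point $p$, use the canonical variables $\zeta_j=\sqrt{2(1-|y_j|)}\,e^{\mathrm i\phi_j}$. In these variables $\Sigma$ is the cone $\sum_jy_j(p)|\zeta_j|^2=0$, which is invariant under independent phase rotations. So $p$ can be a minimum only if all the transverse local fields vanish at $p$. This happens for a null set of fields. Equation (B1) thus applies for almost all fields, which proves statement 1.

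**4. Upper bound.** Under the assumption of statement 2, and with $w_j=r_je^{\mathrm i\phi_j}$,

$$V=\operatorname{Re}(V_1+V_2),\qquad V_1=\sum_i\gamma_iw_i,\qquad V_2=\sum_{i<j}\gamma_{ij}w_iw_j ,$$

where the constants are not all zero. Let $p$ be a threshold configuration, and consider its orbit under $R_\theta$.

Suppose first that $H$ is not constant on the orbit. Then $p$ is a smooth point of $\Sigma$, and every orbit passing within $c\sqrt\Delta$ of $p$ has energies on both sides of $E$. Equation (5) gives $\Phi\ge c\Delta^{N-1}$.

Otherwise, the whole orbit consists of threshold configurations. Its neighborhood of radius $\varrho$ in $\Sigma$ has measure of order $\varrho^{2N-2}$, and $H-E_{dis}=O(\varrho^2)$ there. Both statements also hold when $p$ is singular, by the description of the cone above. If the Taylor expansion of $V$ on $\Sigma$ has a nonzero term of degree at most two somewhere on the orbit, the choice $\varrho=\beta^{-1/2}$ gives $L\ge c\beta^{-N}$. Hence $\nu\le N-1$.

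At a singular point such a term exists, since $w_j=\zeta_j+O(|\zeta_j|^3)$ and the phases are free on the cone.

At a smooth point, suppose there were no such term anywhere on the orbit. Separating the harmonics $e^{\mathrm i\theta}$ and $e^{2\mathrm i\theta}$, we find that $V_1$ and $V_2$ both vanish to third order on $\Sigma$ at $p$. Move each spin with its own parameter $s_i$, along a meridian if $y_i=\pm1$ and along its parallel otherwise. Then $w_i'\ne0$ and $y_i'=0$.

The constraint $M=0$ is restored by changing $y$ for one spin that is not at a pole. The correction is a sum of terms $O(s_i^2)$, and it affects neither first nor mixed second derivatives. Therefore

$$\frac{\partial V_1}{\partial s_i}=\gamma_iw_i'=0,\qquad\frac{\partial^2V_2}{\partial s_i\,\partial s_j}=\gamma_{ij}w_i'w_j'=0 .$$

This gives $V\equiv0$, contrary to the hypothesis, and proves statement 2.
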